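\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}

\newcommand{\pSets}{\widehat{\mathbf{Sets}}}
\newcommand{\spSets}{\mathbf{s}\widehat{\mathbf{Sets}}}
\newcommand{\pS}{\widehat{\mathcal{S}}}
\newcommand{\Op}{\mathbf{Op}_C}
\newcommand{\WOp}{\mathrm{WOp}_C}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathbf{X}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{propositiona}[theorema]{Proposition}
\newtheorem{corollarya}[theorema]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Rectification of profinite operads}
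\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that operads up to homotopy in profinite spaces have the same homotopy theory as strict operads in simplicial profinite sets, provided that the set of colours is finite and the operads are open or closed. This includes the case of monoids. We deduce that every such operad is an inverse limit of $\pi$-finite ones and that the open and closed profinite $\infty$-operads of Blom and Moerdijk have strict models. We also extend their comparison of two profinite completions to closed operads and to operads with arbitrary unary operations. The main point is that the free $A_\infty$-monoid in profinite spaces on a profinite set has no higher homotopy. For algebras over a general $\Sigma$-free operad, profinite rectification fails.
\end{abstract}

\maketitle

\section{Introduction and main results}

The category $\spSets$ of simplicial profinite sets carries a model structure due to Quick \cite{quick, quick2}, which presents the $\infty$-category $\pS$ of \emph{profinite spaces}, i.e.\ of pro-objects in $\pi$-finite spaces \cite{bhh}. The localization functor
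\[
|-|: \spSets \longrightarrow \pS
\]
preserves finite products, so it turns a strict operad into an operad up to coherent homotopy. Profinite completion of simplicial sets does not preserve products, and it produces at best operads of the second kind. These are the objects used by Horel \cite{horel} and by Boavida de Brito, Horel and Robertson \cite{bhr} to describe the Grothendieck--Teichm\"uller group, and Blom and Moerdijk \cite{bm1, bm2} have constructed model categories for them. For ordinary spaces the two kinds of operads have the same homotopy theory \cite{bergnerrig, cm}. We will show that this remains true for profinite spaces.

Fix a finite set $C$ of colours and write $\Omega_C$ for the dendroidal category of trees with edges coloured by $C$. A \emph{weak operad} in an $\infty$-category $\mathcal{E}$ with finite products is a functor $X: \Omega_C^{\op} \to \mathcal{E}$ for which the maps
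\[
X(T) \longrightarrow \prod_{v} X(T_v)
\]
are equivalences, where $T_v$ is the corolla at the vertex $v$ of $T$. For a \emph{signature} $s = (c_1, \ldots, c_n; c)$ we write $X(s)$ for the value at the corresponding corolla. An operad, strict or weak, is \emph{open} if its objects of constants $X(\,;c)$ are all empty and \emph{closed} if they are all terminal. Throughout the paper we fix one of these two cases. We write $\Op(\spSets)$ and $\WOp(\pS)$ for the strict and the weak operads of the chosen kind. Taking the dendroidal nerve $N$ and applying $|-|$ gives a functor from the former to the latter. It inverts the class $W$ of maps that are weak equivalences on all spaces of operations.

\begin{theorema}\label{thm:main}
The induced functor
\[
\Op(\spSets)[W^{-1}] \longrightarrow \WOp(\pS)
\]
is an equivalence of $\infty$-categories. More generally, for every small category $I$ it induces an equivalence
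\[
\Fun(I, \Op(\spSets))[W^{-1}] \simeq \Fun(I, \WOp(\pS)).
\]
The same holds for categories with set of objects $C$, and in particular for monoids.
\end{theorema}

Thus derived automorphism groups such as the one in \cite{bhr} may be computed among strict operads, and coherent actions of discrete groups can be made strict.

\begin{remark}
The usual proofs of rectification \cite{badzioch, bergnerrig, cm} use a transferred model structure and the description of free objects as infinite sums of products. Quick's model structure is fibrantly generated, so the transfer theorems do not apply to it. Moreover, products of profinite sets do not distribute over infinite sums: the free profinite monoid on one generator is $\mathbb{N} \cup \widehat{\mathbb{Z}}$, whereas a countable sum of points is $\beta\mathbb{N}$. We do not construct a model structure on $\Op(\spSets)$. Nor do we treat operads with arbitrary profinite spaces of constants, for which we leave the question open.
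\end{remark}

Following \cite{bm1}, call an operad in spaces \emph{$\pi$-finite} if it has finitely many colours up to equivalence, its spaces of operations $X(s)$ are $\pi$-finite, and the following holds in all sufficiently high arities. In the open case $X(s)$ is contractible. In the closed case it maps by an equivalence to its matching object, the homotopy limit of the spaces obtained by deleting inputs from $s$. Numakura \cite{numakura} proved that a monoid in profinite sets is an inverse limit of finite monoids. Theorem \ref{thm:main} leads to a homotopical version of this fact.

\begin{theorema}\label{thm:pro}
Every object of $\WOp(\pS)$ is a cofiltered limit of $\pi$-finite operads.
\end{theorema}

The open or closed \emph{profinite $\infty$-operads} of Blom and Moerdijk are the pro-objects in $\pi$-finite $\infty$-operads \cite[Theorem C]{bm2}; they may have infinitely many colours. In that setting the profinite completion of a simplicial operad $P$ is the pro-object corepresenting the functor $\Map(P,-)$ on $\pi$-finite $\infty$-operads.

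\begin{corollarya}\label{cor:bm}
\begin{enumerate}
\item[(i)] Every open or closed profinite $\infty$-operad is weakly equivalent to the nerve of a strict operad in $\spSets$ with a profinite set of colours.
\item[(ii)] Let $P$ be an open or closed simplicial operad with finitely many colours. Suppose that the levelwise profinite completion of its nerve is a weak operad. Then this weak operad is a model for the profinite completion of $P$. In particular, the spaces of operations of the completion, at the colours of $P$, are the profinite completions of the spaces $P(s)$.
\end{enumerate}
\end{corollarya}

\begin{remark}
Blom and Moerdijk prove (ii) for one-coloured open operads whose only unary operation is the identity \cite[Section 9]{bm2}, and they suggest in their introduction that it should also hold for closed operads. The counterpart of Theorem \ref{thm:pro} for group objects in $\pS$ is due to Lurie \cite[Section E.5]{sag}.
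\end{remark}

To prove Theorem \ref{thm:main} we construct a functor in the opposite direction from a standard resolution, as Badzioch does for spaces \cite{badzioch}. The terms of this resolution are free \emph{weak} operads, and the problem is to show that they are strict. Call a profinite space \emph{discrete} if it is a profinite set, and a diagram discrete if all its values are. The work lies in the next two statements.

\begin{propositiona}\label{prop:freecat}
Let $S$ be a $C \times C$-indexed family of profinite sets. The free weak category in $\pS$ on $S$ is discrete.
\end{propositiona}

\begin{propositiona}\label{prop:freeop}
Let $S$ be a family of profinite sets indexed by the signatures of positive arity. The free object of $\WOp(\pS)$ on $S$ is discrete.
\end{propositiona}

These are analogues of the fact that free groups are good in the sense of Serre \cite[I.2.6]{serre}, and they depend on the algebraic structure in question. Indeed, let $O$ be the operad in sets whose algebras are monoids $M$ equipped with a homomorphism $\mathbb{Q}/\mathbb{Z} \to M$. It comes from a non-symmetric operad, so it is $\Sigma$-free. By a weak $O$-algebra we mean a product-preserving functor on the algebraic theory of $O$.

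\begin{propositiona}\label{prop:counter}
There is a weak $O$-algebra in $\pS$, with underlying space $K(\mathbb{Z}/2,1)$, which is not equivalent to any strict $O$-algebra in $\spSets$.
\end{propositiona}

\section{Trees and frames}\label{sec:frames}

The infinite sums in a free operad have two sources: composites of unary operations and substitution of constants. Here we show that only finite sums remain once these two pieces of structure are given. The result is used only in Section \ref{sec:freeop}.

A \emph{frame} $B$ consists of a set $B(s)$ for each signature $s$, a category structure on the unary part $B_1 = (B(c;d))_{c,d}$, and substitution maps
\[
B(c_1, \ldots, c_n; c) \times B(\,;c_i) \longrightarrow B(c_1, \ldots, \widehat{c_i}, \ldots, c_n; c), \qquad 1 \leq i \leq n.
\]
We require that substitutions at different inputs commute and that for $n=1$ they define an action of $B_1$ on the constants. No actions of symmetric groups are given. The forgetful functor from $C$-coloured operads in sets (with arbitrary constants) to frames has a left adjoint $\Phi$.

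For $s = (c_1, \ldots, c_n;c)$ with $n \geq 1$, let $\mathrm{Tr}(s)$ be the set of isomorphism classes of the following data. We take a planar tree whose vertices all have at least two inputs, with leaves numbered $1, \ldots, n$. Each edge $e$ is given an upper colour $e^+$ and a lower colour $e^-$, so that the $i$th leaf has upper colour $c_i$ and the root has lower colour $c$. The set $\mathrm{Tr}(s)$ is finite. A vertex $v$ of such a tree has a signature $s_v$, formed by the lower colours of its inputs and the upper colour of its output.

\begin{lemma}\label{lem:frames}
There are natural bijections $\Phi B(\,;c) \cong B(\,;c)$ and, for $s$ of positive arity,
\[
\Phi B(s) \cong \coprod_{\tau \in \mathrm{Tr}(s)} \; \prod_{v \in \tau} B(s_v) \times \prod_{e \in \tau} B(e^+;e^-).
\]
\end{lemma}

\begin{proof}
The free operad on the sets $B(s)$ consists of coloured planar trees with numbered leaves and with vertices labelled in $B$. The operad $\Phi B$ is its quotient by three moves: substituting a constant into the vertex below it, composing two adjacent unary vertices, and erasing a vertex labelled by an identity. Each move lowers the number of vertices.

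Moves involving disjoint sets of vertices commute. Two other moves can overlap only in one of the following configurations: two constants on the same vertex, three consecutive unary vertices, a constant above two consecutive unary vertices, or an identity adjacent to a unary vertex or a constant. In these cases the two results have a common reduction by commutation of substitutions, associativity of composition, associativity of the action, and the unit laws respectively. By Newman's lemma every tree is equivalent to a unique tree to which no move applies.

Such a tree is either a single constant, or it has no constants, no identities and no adjacent unary vertices. In the second case, regard the unary vertices as labels on the edges of a tree in $\mathrm{Tr}(s)$ and label the remaining edges by identities. This gives the formula. The map from the right-hand side to $\Phi B(s)$ is composition in $\Phi B$, so it is natural.
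\end{proof}

\section{Review of profinite spaces and weak operads}\label{sec:review}

A space is \emph{$\pi$-finite} if it has finitely many components and its homotopy groups are finite and vanish in high degrees. The opposite of $\pS$ is presentable. The inclusion of the category $\pSets$ of profinite sets into $\pS$ has a left adjoint $\pi_0$, which preserves finite products.

A simplicial set is \emph{lean} if it is degreewise finite and coskeletal. The category $\spSets$ is the pro-category of lean simplicial sets, and every $\pi$-finite space is modelled by a lean Kan complex. Quick's weak equivalences are the maps inducing isomorphisms on $\pi_0$, on profinite fundamental groups and on continuous cohomology with finite local coefficients. The opposite of his model category is combinatorial. For a lean Kan complex $K$, the space $\Map(|X|,K)$ is the simplicial set of continuous maps $X \to K$. We refer to \cite[Section 7]{bhh} and \cite{bm0} for these facts. The last one shows that $|-|$ preserves cofiltered limits and sums, and that $|X|$ is the colimit in $\pS$ of the simplicial object $[n] \mapsto X_n$. In particular, a sum formed in $\pSets$ is also a sum in $\pS$.

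\begin{lemma}\label{lem:profinite}
\begin{enumerate}
\item[(a)] The product in $\pS$ preserves finite colimits and geometric realizations in each variable. Hence $|-|$ preserves finite products.
\item[(b)] For a profinite set $P$ and a $\pi$-finite space $K$, the set $\pi_0\Map(P,K)$ is the set of continuous maps $P \to \pi_0 K$.
\item[(c)] If every map from a profinite space $X$ to a $\pi$-finite space factors through a finite set, then $X$ is discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are well known, cf.\ \cite[Appendix E]{sag}. Write $X = \varprojlim X_i$ with each $X_i$ $\pi$-finite. If $K$ is $\pi$-finite and $d$-truncated, then so is $K^{X_i}$, and
\[
\Map(X \times Y, K) \simeq \varinjlim_i \Map(Y, K^{X_i}).
\]
Filtered colimits commute with finite limits and with totalizations of $d$-truncated spaces, which gives (a). Statement (b) is clear for finite $P$ and follows in general by passing to the colimit. In the situation of (c), for each $i$ some transition map $X_j \to X_i$ factors through a finite set. So $X \to \pi_0 X$ is an equivalence after applying $\Map(*,-)$, and this functor is conservative \cite[Theorem E.3.1.6]{sag}.
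\end{proof}

In the closed case put $\mathbf{T} = \Omega_C$. In the open case let $\mathbf{T} \subseteq \Omega_C$ be the full subcategory of trees without nullary vertices; an open weak operad is the same thing as a functor on $\mathbf{T}^{\op}$ satisfying the product condition. Taking for $\mathbf{T}$ the linear trees instead, we obtain the definition of a \emph{weak category}. The next lemma applies to that case too.

\begin{lemma}\label{lem:reflection}
The full subcategory $\WOp(\pS) \subseteq \Fun(\mathbf{T}^{\op}, \pS)$ is closed under geometric realizations, and its inclusion has a left adjoint $\Lambda$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:profinite}(a). After passing to opposites, the subcategory is the locus in a presentable $\infty$-category where a set of natural transformations between colimit-preserving functors are invertible. It is therefore presentable and closed under colimits \cite[Proposition 5.5.3.13]{htt}, and the adjoint functor theorem applies.
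\end{proof}

Applying $\Lambda$ to diagrams freely generated at corollas gives the free objects of Propositions \ref{prop:freecat} and \ref{prop:freeop}. We will also need rectification for ordinary spaces, in the following form.

\begin{proposition}\label{prop:classical}
Let $\mathbf{P}$ be a small category. The nerve identifies the localization of the category of presheaves of simplicial $C$-coloured operads on $\mathbf{P}$, at the objectwise weak equivalences, with the $\infty$-category of weak operads in presheaves of spaces on $\mathbf{P}$. The same holds for categories with set of objects $C$.
\end{proposition}

When $\mathbf{P}$ is a point, see \cite{cm} and \cite[Section 5]{ch} for operads and \cite{bergnermon} for categories. The general case follows by \cite[Proposition 1.3.4.25]{ha}. Whenever we form presheaves or ind-objects on a large category below, we do so in a larger universe.

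\section{Proof of Proposition \ref{prop:freecat}}\label{sec:freecat}

We have no formula for a free algebra in $\pS$, but we can describe the maps between its modules. Let $\V$ be a monoidal $\infty$-category with finite limits and finite colimits, whose tensor product preserves finite colimits in each variable. Then $\W = \mathrm{Ind}(\V)$ is presentably monoidal \cite[Section 4.8.1]{ha}. It contains $\V$ as a full monoidal subcategory closed under finite limits and finite colimits.

Suppose that an object $S$ of $\V$ generates a free associative algebra $F$ \emph{in $\V$}. Let $T = \coprod_{k \geq 0} S^{\otimes k}$ be the free algebra on $S$ in $\W$ and $j: T \to F$ the canonical map. The two universal properties show that
\begin{equation}\label{eq:univ}
j^*: \Map_{\mathrm{Alg}}(F,M) \longrightarrow \Map_{\mathrm{Alg}}(T,M)
\end{equation}
is an equivalence for every algebra $M$ in $\V$. The following lemma says that $j$ is a non-additive analogue of a localization in the sense of Taylor \cite{taylor}, also known as a homological epimorphism \cite{gl}.

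\begin{lemma}\label{lem:epi}
The multiplication $\mu: F \otimes_T F \to F$ is an equivalence. Consequently, for left $F$-modules $Y$ and $Z$ in $\W$, the space $\Map_F(Y,Z)$ is the equalizer of the two maps
\[
\Map(Y,Z) \rightrightarrows \Map(S \otimes Y, Z)
\]
given by the actions of $S$ on $Y$ and on $Z$.
\end{lemma}

\begin{proof}
Multiplying the middle factor to the left or to the right gives the standard coequalizer diagram of $T$-bimodules
\begin{equation}\label{eq:res}
T \otimes S \otimes T \rightrightarrows T \otimes T \longrightarrow T.
\end{equation}
Indeed, in word length $k$ the coequalizer is $S^{\otimes k}$ tensored with a linear graph on $k+1$ vertices, and this graph is contractible. It follows that $E := F \otimes_T F$ is the coequalizer of $F \otimes S \otimes F \rightrightarrows F \otimes F$. In particular $E$ belongs to $\V$.

Consider the map of $(T,F)$-bimodules $\eta: F \simeq T \otimes_T F \to E$. We claim that it lifts to a map of $(F,F)$-bimodules. Regard $\eta$ as an object of the $\infty$-category of arrows of right $F$-modules, which is left tensored over $\W$. There it has an endomorphism algebra, with underlying object
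\[
\End(\eta) \simeq \End_F(F) \times_{\mathrm{Hom}_F(F,E)} \End_F(E) \simeq F \times_E \End_F(E),
\]
and algebra maps into $\End(\eta)$ classify left actions on $\eta$ \cite[Section 4.7.1]{ha}. Using the left action of $F$ on $E$, form the algebra
\[
M = \End(\eta) \times_{\End_F(E)} F .
\]
Its underlying object is $F \times_E F$, so $M$ belongs to $\V$. The action of $T$ on $\eta$ is an algebra map $T \to M$ whose two projections to $F$ are both $j$. By \eqref{eq:univ} it extends to an algebra map $F \to M$. By \eqref{eq:univ} again, both projections of this extension are homotopic under $T$ to the identity of $F$. We thus obtain a map of $(F,F)$-bimodules $\lambda: F \to E$ which restricts to $\eta$, as claimed.

A map of $(F,F)$-bimodules out of $E$ is determined by its composite with $\eta$, viewed as a map of $(T,F)$-bimodules. Since $\mu\eta \simeq \mathrm{id}$, we have $\lambda\mu\eta \simeq \eta$, and so $\lambda\mu \simeq \mathrm{id}$. Hence $\mu$ is an equivalence. It follows that $F \otimes_T Y \simeq Y$ for every left $F$-module $Y$, so that $\Map_F(Y,Z) \simeq \Map_T(Y,Z)$. Tensoring \eqref{eq:res} over $T$ with $Y$ identifies the latter space with the stated equalizer.
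\end{proof}

We apply this to $\V = \pS^{\,C \times C}$ with the matrix product
\[
(X \otimes Y)(c,e) = \coprod_{d \in C} X(c,d) \times Y(d,e).
\]
The hypotheses hold by Lemma \ref{lem:profinite}(a). Algebras in $\V$ are Segal objects in $\pS$ with object of objects $C$ \cite[Section 3]{haugseng}, that is, weak categories. The functor $\pi_0$ is a monoidal localization of $\V$ and extends to one of $\W$ that preserves filtered colimits.

\begin{proof}[Proof of Proposition \ref{prop:freecat}]
Let $F$ be the free algebra in $\V$ on the discrete object $S$. By Lemma \ref{lem:profinite}(c), it suffices to show that any map $\varphi: F \to K$ to a matrix of $\pi$-finite spaces factors through a matrix of finite sets.

The forgetful functor from left $F$-modules to $\W$ has a right adjoint. Let $Z$ be its value at $K$. Then $\varphi$ is the composite of a module map $\psi: F \to Z$ and the counit $Z \to K$. Write the object $F$ as a cofiltered limit of matrices $F^i$ of $\pi$-finite spaces. For $Y$ in $\V$ we have
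\[
\Map(Y,Z) \simeq \Map(F \otimes Y, K) \simeq \varinjlim_i \Map(Y,Z^i), \qquad Z^i(d,e) = \prod_c K(c,e)^{F^i(c,d)}.
\]
So the underlying object of $Z$ is a filtered colimit of matrices of $\pi$-finite spaces. Consequently $\pi_0 Z$ is a matrix of ind-finite sets, that is, of ordinary sets. By Lemma \ref{lem:profinite}(b), for discrete $Y$ the homotopy classes of maps $Y \to Z$ correspond bijectively to the locally constant maps $Y \to \pi_0 Z$.

Let $H \subseteq \pi_0 Z$ be the image of $\pi_0\psi$. It is finite because $\pi_0 F$ is compact, and it is a $\pi_0F$-submodule. Thus we have a map of $F$-modules $q: F \to H$. Choose a map $\sigma: H \to Z$ lifting the inclusion. The two maps $S \otimes H \to Z$, obtained by letting $S$ act before or after $\sigma$, agree in $\pi_0 Z$. They are homotopic because $S \otimes H$ is discrete. By Lemma \ref{lem:epi}, the map $\sigma$ therefore underlies a map of $F$-modules.

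Now $\psi$ and $\sigma q$ are module maps out of the free module on the unit object of $\V$. The unit is discrete, and the restrictions of the two maps to it agree in $\pi_0 Z$. Hence $\psi \simeq \sigma q$, and $\varphi$ factors through $H$.
\end{proof}

\section{Proof of Proposition \ref{prop:freeop}}\label{sec:freeop}

We will construct discrete operads mapping to a given weak operad $X$. To do so we first rectify $X$ in a category of presheaves, where Proposition \ref{prop:classical} is available, and then use Lemma \ref{lem:frames} to return to profinite sets.

Let $\mathbf{P}$ be the category of non-empty profinite sets and $\mathcal{P}$ the $\infty$-category of presheaves of spaces on it. The restricted Yoneda functor $y: \pS \to \mathcal{P}$ preserves products and satisfies
\begin{equation}\label{eq:yoneda}
\Map(yP, yY) \simeq \Map(P,Y)
\end{equation}
whenever $P$ is discrete. Let $a$ be the localization of $\mathcal{P}$ at the maps $yP \amalg yP' \to y(P \amalg P')$, for $P, P' \in \mathbf{P}$. This class of maps is stable under products with representables, so $a$ preserves finite products. Every presheaf $yY$ is local, and $a$ sends a finite sum of presheaves $yP_i$, with $P_i$ discrete, to $y(\coprod P_i)$.

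\begin{lemma}\label{lem:cover}
Let $X$ be an object of $\WOp(\pS)$. Any family of maps $S(s) \to X(s)$ from profinite sets, indexed by the signatures of positive arity, factors through a map $Q \to X$ in $\WOp(\pS)$ with $Q$ discrete.
\end{lemma}

\begin{proof}
Choose a presheaf $\X$ of operads in Kan complexes whose nerve is equivalent to $yX$. The simplicial presheaves $\X(\,;c)$ are empty in the open case and objectwise contractible in the closed case. We build a frame over $\X$ in two steps.

\emph{Substitution of constants.} Let $J$ be the following category. Its objects are the signatures of positive arity. In the closed case a morphism $t \to s$ is a set of inputs of $t$ whose deletion leaves $s$; in the open case there are only identities. Let $J'$ be the category enriched in simplicial presheaves with the same objects and
\[
J'(t,s) = \coprod_{t \to s} \; \prod_{i \text{ deleted}} \X(\,;c_i),
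\]
where $c_i$ is the colour of the $i$th input of $t$. Substitution makes $\X$ into a $J'$-diagram. The projection $J' \to J$ is an objectwise weak equivalence on mapping objects. Hence $J'$-diagrams are the simplicial diagrams on a simplicial category weakly equivalent to $J \times \mathbf{P}^{\op}$, and their projective model structure presents $\Fun(J,\mathcal{P})$ \cite[Propositions A.3.3.8 and 4.2.4.4]{htt}.

Let $D$ be the free $J$-diagram of profinite sets on $S$ and $D^0$ the free $J$-diagram in $\mathcal{P}$ on $yS$:
\[
D(s) = \coprod_{t \to s} S(t), \qquad D^0(s) = \coprod_{t \to s} yS(t).
\]
The first sum is also a sum in $\pS$. By \eqref{eq:yoneda}, the map $D^0(s) \to yD(s)$ therefore induces an equivalence on spaces of maps into each $\X(s') \simeq yX(s')$. Consequently the map of diagrams $D^0 \to \X$ extends over $yD$. Represent this extension by a strict map of $J'$-diagrams $D' \to \X$, with $D'(s) \simeq yD(s)$.

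\emph{Composition of unary operations.} By \eqref{eq:yoneda}, the unary part $D'_1 \to \X_1$ comes from a map $D_1 \to X_1$. This extends to a map of weak categories $R \to X_1$, where $R$ is free on $D_1$. By Proposition \ref{prop:freecat}, $R$ is discrete.

Let $TD'_1$ be the presheaf of simplicial categories freely generated by $D'_1$. The free category functor preserves weak equivalences, so $TD'_1$ is also free in the $\infty$-categorical sense. By Proposition \ref{prop:classical}, the map $TD'_1 \to \X_1$ then factors through $yR$ in the localization. The model category of simplicial categories with set of objects $C$ is proper \cite[Section 7]{dk1}, and hence so is the projective model category of presheaves of these. It follows that the factorization is realized by strict maps
\[
TD'_1 \longrightarrow R' \longrightarrow \X_1, \qquad R' \simeq yR.
\]

We can now define a frame $B$ in simplicial presheaves by
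\[
B(\,;c) = \X(\,;c), \qquad B_1 = R', \qquad B(s) = D'(s) \quad \text{in arities} \geq 2.
\]
Substitution into an operation of arity at least $2$ is that of $D'$, followed by $D'_1 \to R'$ if the result is unary. The category $R'$ acts on the constants through $\X_1$. Two substitutions into an operation of arity at least $3$ commute because $D'$ is a $J'$-diagram. Two substitutions into a binary operation commute because the result is computed in $\X$. So $B$ is a frame and $B \to \X$ is a map of frames. It extends to a map of operads $\Phi B \to \X$, through which $D' \to \X$ factors.

By Lemma \ref{lem:frames}, each $\Phi B(s)$ of positive arity is weakly equivalent to a finite sum of presheaves $yP$ with $P$ discrete, while $\Phi B(\,;c) = \X(\,;c)$. Applying $a$ to the nerve of $\Phi B$ thus gives a weak operad of the form $yQ$, with $Q$ a discrete object of $\WOp(\pS)$. Since the values of $yX$ are local, the map $N\Phi B \to yX$ factors through $yQ$. By \eqref{eq:yoneda} we obtain the required maps $S(s) \to Q(s)$ and $Q \to X$.
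\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:freeop}]
Apply Lemma \ref{lem:cover} to the free object $X$ on $S$. The maps $S(s) \to Q(s)$ extend to a map of weak operads $X \to Q$, which is a section of $Q \to X$. A retract of a discrete object is discrete.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The nerve identifies $\Op(\pSets)$ with the full subcategory of discrete objects of $\WOp(\pS)$. It likewise identifies $\Op(\spSets)$ with a full subcategory of $\Fun(\mathbf{T}^{\op}, \spSets)$, and in this section we omit it from the notation. Let $G$ be the comonad on $\Fun(\mathbf{T}^{\op}, \pSets)$ which sends a diagram to the free diagram on its values:
\[
GY(T) = \coprod_{T \to T'} Y(T').
\]
These sums are also sums in $\pS$. So for a weak operad $Z$ we have
\[
\Map(GY,Z) \simeq \prod_T \Map(Y(T),Z(T)) \simeq \prod_T \prod_{v \in T} \Map(Y(T), Z(T_v)).
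\]
Nullary vertices occur only in the closed case, where they contribute contractible factors. Grouping the other factors by signature, we see that $\Lambda GY$ is the free weak operad on a family of profinite sets. It is discrete by Proposition \ref{prop:freeop}.

For a diagram $X: \mathbf{T}^{\op} \to \spSets$, the standard resolution now gives simplicial objects
\[
(\kappa X)_n = G^{n+1}X_n, \qquad (\rho X)_n = \Lambda G^{n+1} X_n .
\]
Discrete diagrams form an ordinary category. Hence $\rho$ is an ordinary functor with values in $\Op(\spSets)$, and we have strict natural transformations
\begin{equation}\label{eq:zigzag}
X \longleftarrow \kappa X \longrightarrow \rho X.
\end{equation}

The left map is always a levelwise weak equivalence. Indeed, $\kappa X$ is the diagonal of $G^{\bullet+1}X_\bullet$, and each augmented simplicial object $G^{\bullet+1}X_m(T) \to X_m(T)$ is split. Next, $|\rho X|$ is the geometric realization of the weak operads $\Lambda(\kappa X)_n$. By Lemma \ref{lem:reflection} it is a weak operad, and $|\kappa X| \to |\rho X|$ exhibits it as $\Lambda|\kappa X|$. So the right map is a levelwise weak equivalence whenever $|X|$ belongs to $\WOp(\pS)$.

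Write $\mathbf{D}$ for the full subcategory of diagrams $X$ with this last property. It contains $\Op(\spSets)$. If $X$ is a strict operad, the universal property of $\Lambda$ factors $\kappa X \to X$ through a natural map of operads $\rho X \to X$, which is a weak equivalence by two-out-of-three. Together with \eqref{eq:zigzag}, this shows that $\rho$ and the inclusion $\Op(\spSets) \subseteq \mathbf{D}$ are inverse to each other up to zigzags of natural weak equivalences. The same then holds for the induced functors on $I$-diagrams, so that
\[
\Fun(I,\Op(\spSets))[W^{-1}] \simeq \Fun(I,\mathbf{D})[W^{-1}].
\]

It remains to identify the right-hand side. The category $\Fun(I \times \mathbf{T}^{\op}, \spSets)$ has a model structure with levelwise weak equivalences and functorial factorizations. It presents $\Fun(I \times \mathbf{T}^{\op}, \pS)$, by \cite[Proposition 1.3.4.25]{ha} applied to the opposite category. Its full subcategory $\Fun(I,\mathbf{D})$ is closed under weak equivalences. For both categories the mapping spaces of the localization are computed by zigzags $X \xleftarrow{\sim} X' \to Y' \xleftarrow{\sim} Y$ \cite[Sections 6 and 8]{dk2}, so the inclusion stays fully faithful after localization. Its essential image is $\Fun(I,\WOp(\pS))$ by the definition of $\mathbf{D}$.

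For categories the argument is the same, with $\mathbf{T}$ the linear trees and Proposition \ref{prop:freecat} in place of Proposition \ref{prop:freeop}. \qed

\begin{remark}\label{rmk:colours}
The zigzag \eqref{eq:zigzag} is also natural in the set of colours. Given $f: C \to C'$, a map $Y \to f^*Y'$ induces a map $GY \to f^*GY'$ compatible with the comonad structures. Since $f^*$ takes operads to operads, this induces $\Lambda GY \to f^*\Lambda GY'$.
\end{remark}

\section{Proofs of Theorem \ref{thm:pro} and Corollary \ref{cor:bm}}\label{sec:pro}

A strict operad can be approximated by finite ones at the point-set level. The first step is the usual argument with syntactic congruences, as in the proof of Numakura's theorem.

\begin{lemma}\label{lem:numakura}
Every $B \in \Op(\spSets)$ is the cofiltered limit of its quotient operads whose spaces of operations are degreewise finite.
\end{lemma}

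\begin{proof}
Let $\varphi$ be a continuous map from $B_k(s)$ to a finite set. For a signature $t$, a \emph{context} is a map $B_k(t) \to B_k(s)$ of the form
\[
x \longmapsto \bigl(b \circ_i x(b_1, \ldots, b_r)\bigr) \cdot \pi,
\]
with $b, b_1, \ldots, b_r$ operations of $B_k$ and $\pi$ a permutation. Declare two elements of $B_k(t)$ equivalent if $\varphi$ takes the same value on their images under every context. This is a congruence on $B_k$, and $\varphi$ factors through the quotient. The arities of $b, b_1, \ldots, b_r$ exceed that of $s$ by at most one, so for each $t$ the contexts are parametrized by a compact space. The equivalence classes are therefore open.

On $B_m$, take the intersection of the inverse images of this congruence under the finitely many simplicial operators $B_m \to B_k$. This defines a degreewise finite quotient of $B$ through which $\varphi$ factors. Finite intersections of open congruences are open, and $\varphi$ was arbitrary, so the lemma follows by compactness.
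\end{proof}

The second step is a fibrewise version of the Bousfield--Kan tower \cite{bk}, which Morel \cite{morel} used for a similar purpose in the pro-$p$ case.

\begin{lemma}\label{lem:tower}
There is an inverse system of lax symmetric monoidal functors $K \mapsto K_{m,n}$, for $m,n \geq 1$, from degreewise finite simplicial sets to $\pi$-finite Kan complexes, which preserve the empty set and the point. It comes with compatible monoidal transformations $K \to K_{m,n}$ inducing an equivalence $|K| \simeq \varprojlim K_{m,n}$ in $\pS$.
\end{lemma}

\begin{proof}
Let $(\mathbb{F}_p)_nK$ be the $n$th partial totalization of the cosimplicial resolution of $K$ by the monad of affine $\mathbb{F}_p$-linear combinations, and put
\[
A_nK = \mathrm{cosk}_{n+1} \prod_{p \leq n} (\mathbb{F}_p)_n K .
\]
This monad is commutative, so $A_n$ is lax symmetric monoidal and the maps $K \to A_{n+1}K \to A_nK$ are monoidal. For $K$ connected and degreewise finite, $A_nK$ is a connected nilpotent lean Kan complex, and
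\begin{equation}\label{eq:bk}
\varinjlim_n H^*(A_nK;\mathbb{F}_p) \cong H^*(K;\mathbb{F}_p)
\end{equation}
for every prime $p$ \cite[I.6, III.5, III.6]{bk}.

For any degreewise finite $K$, let $\Pi_mK$ be the quotient of its fundamental groupoid in which each vertex group is divided by the intersection of the kernels of all homomorphisms to groups of order at most $m$. This is a finite groupoid, and the functor $\Pi_m$ preserves finite products. For an object $x$ of $\Pi = \Pi_mK$, let $K_x = K \times_{N\Pi} N(\Pi/x)$. This is a connected finite covering of the component of $x$. Using the Bousfield--Kan formula for the homotopy colimit, define
\[
K_{m,n} = \operatorname*{hocolim}_{x \in \Pi_m K} A_nK_x .
\]
It is degreewise finite and is a fibre bundle over $N\Pi$ with fibres $A_nK_x$, so it is a $\pi$-finite Kan complex. It is lax symmetric monoidal in $K$ because $(K \times K')_{(x,x')} = K_x \times K'_{x'}$. The map $K \to K_{m,n}$ sends a simplex with first vertex $x$ to its image in $N\Pi$, together with the image in $A_nK_x$ of its canonical lift to $K_x$.

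For the last assertion we may assume that $K$ is connected. Put $Y_m = \varprojlim_n K_{m,n}$. Its fundamental group is an extension of a vertex group of $\Pi_mK$ by the pronilpotent group $\varprojlim_n \pi_1A_nK_x$. By \eqref{eq:bk} in degree one, $\pi_1K_x$ has dense image in the latter. So the profinite completion $\widehat{\pi}_1K$ maps onto $\pi_1Y_m$, with kernel contained in the kernel of the map to $\Pi_mK$. It follows that $\widehat{\pi}_1K \cong \varprojlim_m \pi_1Y_m$.

By \eqref{eq:bk} and the Serre spectral sequence over $N\Pi_mK$, the map $K \to Y_m$ is an isomorphism on cohomology with any finite local system pulled back from $\Pi_mK$. Every finite local system is of this form for large $m$. Hence $K \to \varprojlim_m Y_m$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pro}]
By Theorem \ref{thm:main} it suffices to treat a strict operad $B$. Write $B = \varprojlim B^i$ as in Lemma \ref{lem:numakura}. By Lemma \ref{lem:tower}, $|NB|$ is the cofiltered limit of the nerves of the simplicial operads $Y = (B^i)_{m,n}$. These have $\pi$-finite spaces of operations. It remains to write each $Y$, naturally, as the limit of a tower of $\pi$-finite operads $Y^{(r)}$.

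In the open case, let $Y^{(r)}$ agree with $Y$ in arities at most $r$ and be a point in higher arities. In the closed case, first apply a functorial fibrant replacement in the Reedy model structure on closed simplicial operads \cite{fresse, moerdijk}, so that the matching maps of $Y$ are Kan fibrations. Then let $Y^{(r)}(s)$ be the limit of the spaces $Y(s|_U)$, where $U$ runs over the sets of at most $r$ inputs of $s$. The restriction of a composite $x \circ_i x'$ to at most $r$ inputs depends only on restrictions of $x$ and $x'$ to at most $r$ inputs, so $Y^{(r)}$ is an operad under $Y$. Its spaces are finite homotopy limits of $\pi$-finite spaces, and its matching maps are isomorphisms above arity $r$.

In both cases $Y^{(r)}$ is $\pi$-finite and $Y \to Y^{(r)}$ is an equivalence in arities at most $r$.
\end{proof}

For the corollary we regard a weak operad as a presheaf on uncoloured open or closed trees, by summing over colourings. Every $\pi$-finite $\infty$-operad is modelled by a lean complete dendroidal Segal space $Z$ \cite[Section 3]{bm2}, and the weak equivalences of \cite{bm2} are detected by the functors $\Map(-,Z)$. Such a $Z$ has $\pi$-finite values and is right Kan extended from a finite category of trees. As in Lemma \ref{lem:profinite}(a), it follows that $\Map(-,Z)$ takes cofiltered limits of $\pS$-valued presheaves to filtered colimits.

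\begin{proof}[Proof of Corollary \ref{cor:bm}]
(i) Let $X$ be fibrant in the model structure of \cite{bm2}. The generating fibrations are maps between lean fibrant objects, so $X$ is a cofiltered limit of lean complete dendroidal Segal spaces $X^i$. In the closed case we extend these to all trees by composing with the closure functor. Let $C^i$ be the finite set of vertices of the space of colours of $X^i$. For a $C^i$-coloured tree $T$, let $Y^i(T)$ be the fibre of $X^i(T)$ over the given colouring. Then $Y^i$ is a $C^i$-coloured weak operad, and $Y^i \to X^i$ is fully faithful and essentially surjective.

By Remark \ref{rmk:colours}, the strict operads $\rho Y^i$ form a cofiltered diagram. Its limit $B$ is an operad in $\spSets$ with profinite set of colours $\varprojlim C^i$, and we have maps
\[
NB \longleftarrow \varprojlim \kappa Y^i \longrightarrow \varprojlim Y^i \longrightarrow X.
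\]
Each is a cofiltered limit of maps inverted by all the functors $\Map(-,Z)$, and hence is a weak equivalence.

(ii) Let $X$ be the levelwise completion of $NP$, and write $X = \varprojlim Y^i$ as in Theorem \ref{thm:pro}. For every $\pi$-finite $\infty$-operad $Z$ we have
\[
\Map(NP,Z) \simeq \Map(X,Z) \simeq \varinjlim_i \Map(Y^i,Z).
\]
So the pro-object $\{Y^i\}$ is the profinite completion of $P$. Its spaces of operations are $\varprojlim Y^i(s) \simeq X(s)$.
\end{proof}

\section{Proof of Proposition \ref{prop:counter}}

Let $X$ be the simplicial abelian group whose normalized chain complex is the projection $\mathbb{Q}/2\mathbb{Z} \to \mathbb{Q}/\mathbb{Z}$, placed in degrees $1$ and $0$. The inclusion of the vertices $\iota: \mathbb{Q}/\mathbb{Z} \to X$ makes it a simplicial $O$-algebra. Its underlying space is a $K(\mathbb{Z}/2,1)$, which is $\pi$-finite, so $X$ defines a weak $O$-algebra in $\pS$. The homotopy fibre of $\iota$ is the discrete group $\mathbb{Q}/2\mathbb{Z}$.

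Suppose that $X \simeq |B|$ for an $O$-algebra $B$ in $\spSets$. Applying $\Map(*,-)$ to $B_0 \to |B|$ gives a map of weak $O$-algebras in spaces from the underlying set of $B_0$ to $X$. By Badzioch's theorem \cite{badzioch}, weak and strict $O$-algebras in spaces have the same homotopy theory, so $\mathbb{Q}/\mathbb{Z}$ is the initial weak $O$-algebra. Hence $\iota$ factors through $B_0$.

The monoid $B_0$ is an inverse limit of finite monoids \cite{numakura} and $\mathbb{Q}/\mathbb{Z}$ has no non-trivial finite quotient, so the homomorphism $\mathbb{Q}/\mathbb{Z} \to B_0$ is trivial. Thus $\iota$ is null as a map of weak monoids, and its homotopy fibre is the group $\mathbb{Q}/\mathbb{Z} \times \mathbb{Z}/2$. This group is not divisible, whereas $\mathbb{Q}/2\mathbb{Z}$ is, which is a contradiction. \qed

\end{document}
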